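\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
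\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}

\title{A Covering Formula for the Whole Kac Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We extend the covering formula of Franzen and Weist from the value of the Kac polynomial at one to the entire polynomial. The result is a sum over quivers immersed in the given one, in which a quiver with first Betti number $b$ contributes $(q-1)^b$ times a polynomial with non-negative coefficients. The remainder of every truncation of this sum is positive as well.
\end{abstract}

\section{Introduction}

Let $\Gamma$ be a quiver and $\alpha$ a dimension vector. The number $a_{\Gamma,\alpha}(q)$ of isomorphism classes of absolutely indecomposable representations of dimension $\alpha$ over $\F_q$ is a polynomial in $q$ with integer coefficients \cite{Kac}. It lies in $\N[q]$ by a theorem of Hausel, Letellier and Rodriguez-Villegas \cite{HLV}. Franzen and Weist \cite{FW} proved that
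\begin{equation}\label{e:FW}
a_{\Gamma,\alpha}(1)=\sum_\beta a_{\hat\Gamma,\beta}(1)=\sum_\beta a_{\tilde\Gamma,\beta}(1).
\end{equation}
Here $\hat\Gamma$ and $\tilde\Gamma$ are the universal abelian and the universal covering quiver, and $\beta$ runs through the dimension vectors lying over $\alpha$, up to translation.

Our aim is a formula of this kind which holds for every $q$. The support of a root of $\tilde\Gamma$ is a tree immersed in $\Gamma$. It turns out that the rest of the Kac polynomial is accounted for by immersed quivers $\Delta$ with cycles, subject to a homological condition which we call saturation (see Section~\ref{s:term}). Write $b(\Delta)$ for the first Betti number of $\Delta$.

\begin{thm}\label{t:main}
To every finite connected quiver $\Delta$ with a sincere dimension vector $\beta$ there is attached a polynomial $c_{\Delta,\beta}\in\N[q]$, equal to $a_{\Delta,\beta}$ if $\Delta$ is a tree, such that the following holds for all $\Gamma$ and $\alpha$.
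\begin{enumerate}
\item[(1)] We have
\[
a_{\Gamma,\alpha}(q)=\sum_{(\Delta,\beta)\to(\Gamma,\alpha)}(q-1)^{b(\Delta)}\,c_{\Delta,\beta}(q),
\]
where the sum runs over the finitely many isomorphism classes of saturated immersions.
\item[(2)] For every $r\ge0$, the terms with $b(\Delta)\ge r$ add up to an element of $(q-1)^r\,\N[q]$.
\end{enumerate}
\end{thm}

Setting $q=1$ gives back the formula for $\tilde\Gamma$ in \eqref{e:FW}. The identity in (1) determines the $c_{\Delta,\beta}$ recursively as rational functions, so the point is that they are polynomials and that they and the remainders are positive. The identity also comes from a bijection: every indecomposable is, in exactly one way, the push-forward along a saturated immersion of an indecomposable which admits no further grading (Theorem~\ref{t:bij}).

If $\beta$ is indivisible, the positivity of $c_{\Delta,\beta}$ can be approached as in Crawley-Boevey and Van den Bergh \cite{CBVdB}, with the base change group enlarged by the torus that rescales the arrows. In general we have to bring in the Weyl group, as in \cite{HLV} and in the work of Dobrovolska, Ginzburg and Travkin \cite{DGT}. We construct Hamiltonian reductions for the enlarged group, show that they are pure (Proposition~\ref{p:pure}), and recover the count of indecomposables from the sign part of their cohomology. The function used to isolate the indecomposables is a selection function in the sense of Jakob and Yun \cite{JY}, who introduced such functions for principal bundles on curves. The case $r=1$ of the theorem already sharpens \eqref{e:FW} as follows.

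\begin{cor}\label{c:main}
Both $a_{\Gamma,\alpha}-\sum_\beta a_{\hat\Gamma,\beta}$ and $a_{\Gamma,\alpha}-\sum_\beta a_{\tilde\Gamma,\beta}$ lie in $(q-1)\,\N[q]$.
\end{cor}

Another consequence is a formula for the first $r$ derivatives of $a_{\Gamma,\alpha}$ at one in terms of Kac polynomials of immersed quivers with $b\le r$ (Corollary~\ref{c:taylor}).

When all entries of $\alpha$ are one, Theorem~\ref{t:main}(1) is the known expression of the Kac polynomial as a specialization of the Tutte polynomial, see \cite{AMRV}. Helleloid and Rodriguez-Villegas \cite{HRV} computed the leading terms of the derivatives at one, as functions of the numbers of arrows, by counting connected graphs. Covering formulas for numerical BPS invariants are studied in \cite{ACFM}. The idea of iterating torus gradings goes back to Weist \cite{Weist} and Haupt \cite{Haupt}, see also \cite{JS}. Saturation is a rational analogue of closedness in the pro-$p$ topology of a free group \cite{RZ}. We know of no earlier extension of \eqref{e:FW} to the whole polynomial for general dimension vectors.

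\section{Terminology}\label{s:term}

A \emph{pair} $(\Gamma,\alpha)$ is a finite connected quiver, with vertex set $\Gamma_0$ and arrow set $\Gamma_1$, together with a dimension vector whose entries are all positive. It suffices to treat pairs. Indeed, we may restrict to the support of $\alpha$, and all sums above vanish if the support is disconnected. We write $H_1(\Gamma)=H_1(\Gamma;\Q)$ and $b(\Gamma)=\dim H_1(\Gamma)$. The group $\GL_\alpha=\prod_i\GL_{\alpha_i}$ acts on the space $R(\Gamma,\alpha)$ of representations by base change.

A morphism of quivers $f:\Delta\to\Gamma$ is an \emph{immersion} if it is injective on the arrows starting at any given vertex, and on the arrows ending at any given vertex. Immersions are injective on fundamental groups, and an immersion of connected quivers which is bijective on fundamental groups is injective \cite{Stallings}. The push-forward of a representation $N$ of $\Delta$ has the spaces $(f_*N)_i=\bigoplus_{f(v)=i}N_v$, and $f_*\beta$ is defined accordingly for dimension vectors. An immersion of pairs $(\Delta,\beta)\to(\Gamma,\alpha)$ is an immersion with $f_*\beta=\alpha$.

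Up to isomorphism there are finitely many immersions of pairs into $(\Gamma,\alpha)$. If such an immersion is not an isomorphism, then
\[
\Big(\sum_v\beta_v-|\Delta_0|,\ |\Delta_1|\Big)<\Big(\sum_i\alpha_i-|\Gamma_0|,\ |\Gamma_1|\Big)
\]
lexicographically. All our inductions over pairs refer to this order.

We call an immersion $f$ of a finite connected quiver $\Delta$ \emph{saturated} if it has the following property. Whenever $f=f'\circ p$ with immersions $f'$ and $p:\Delta\to\Delta'$, where $p$ is surjective and induces a surjection on $H_1$, the map $p$ is an isomorphism. Let $\cS(\Gamma,\alpha)$ be the set of isomorphism classes of saturated immersions of pairs into $(\Gamma,\alpha)$. We record three facts.
\begin{enumerate}
\item[(S1)] Every immersion of a tree is saturated, because $\Delta'$ is then a tree too. Lifting to $\tilde\Gamma$ identifies the trees in $\cS(\Gamma,\alpha)$ with the translation classes of dimension vectors of $\tilde\Gamma$ over $\alpha$ which have connected support.
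\item[(S2)] If $b(\Delta)=1$, then $f$ is saturated if and only if the cycle of $\Delta$ does not map to a proper power in $\pi_1(\Gamma)$. Indeed, if it is not a proper power, every $p$ as above is bijective on $\pi_1$. If it is, lift $f$ to the covering defined by a root of the cycle and take the image for $\Delta'$.
\item[(S3)] The identity is the only element of $\cS(\Gamma,\alpha)$ which is surjective on $H_1$. Indeed, such an $f$ is an isomorphism onto its image, and the image is a connected spanning subquiver with Betti number $b(\Gamma)$.
\end{enumerate}

Fix a spanning tree of $\Gamma$. For an arrow $a$ let $e_a\in H_1(\Gamma;\Z)$ be the class of its fundamental cycle, which is zero if $a$ is in the tree. For a subspace $L\subseteq H_1(\Gamma)$ put
\[
A_L=H_1(\Gamma;\Z)/(L\cap H_1(\Gamma;\Z)).
\]
Let $\Gamma^L$ be the quiver with vertex set $\Gamma_0\times A_L$ and with arrows $(i,\chi)\to(j,\chi+e_a)$ for $a:i\to j$. The projection $\pr:\Gamma^L\to\Gamma$ is a connected Galois covering with the free abelian group $A_L$. An immersion $f$ of a connected quiver $\Delta$ lifts to it if and only if $f_*H_1(\Delta)\subseteq L$. The quiver $\hat\Gamma$ of \cite{FW} is a disjoint union of translates of $\Gamma^{0}$.

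The group $A_L$ acts freely on the non-zero finitely supported dimension vectors of $\Gamma^L$. Let $\cB_L$ be a set of orbit representatives for those which lie over $\alpha$ and have connected support; it is finite. For $\beta\in\cB_L$ let $\Delta_\beta$ be the full subquiver on the support, and let $f_\beta:(\Delta_\beta,\beta)\to(\Gamma,\alpha)$ be the projection. If $L\ne H_1(\Gamma)$, then $f_\beta$ is not an isomorphism.

\section{Gradings and Saturated Immersions}\label{s:grad}

In this section representations are taken over $\overline\F_q$. The torus $\T_\Gamma=\Hom(H_1(\Gamma;\Z),\Gm)$ acts on $R(\Gamma,\alpha)$ by $(s.x)_a=s(e_a)x_a$. On isomorphism classes this is the action of $\Gm^{\Gamma_1}$ modulo coboundaries. It is therefore independent of the spanning tree, and $s.f_*N\cong f_*(f^*s.N)$.

The subtori of $\T_\Gamma$ are the groups $S_L=\Hom(A_L,\Gm)$. For an indecomposable $M$ define $L(M)\subseteq H_1(\Gamma)$ by requiring that $S_{L(M)}$ be the reduced identity component of the stabilizer of the isomorphism class of $M$. We call $M$ \emph{ungradable} if $L(M)=H_1(\Gamma)$, that is, if this stabilizer is finite. The next lemma is a form of standard covering theory, compare \cite{GG,Weist}.

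\begin{lem}\label{l:cover}
The functor $\pr_*$ induces a bijection from the $A_L$-orbits of isomorphism classes of finite-dimensional indecomposables of $\Gamma^L$ to the isomorphism classes of indecomposables $M$ of $\Gamma$ with $L(M)\subseteq L$. If $N$ is an indecomposable of $\Delta_\beta$ of dimension $\beta\in\cB_L$, then $L(f_{\beta*}N)=f_{\beta*}L(N)$.
\end{lem}

\begin{proof}
Let $M$ be given by $x\in R(\Gamma,\alpha)$ and consider the reduced group
\[
E=\{(g,s)\in\GL_\alpha\times S_L\mid gx=s.x\}.
\]
The kernel of $E\to S_L$ is $\Aut(M)$, and $M$ is indecomposable if and only if the scalars $Z$ form a maximal torus of $\Aut(M)$. A lift of $M$ to $\Gamma^L$ is an $A_L$-grading for which $x_a$ has degree $e_a$. This is the same as a homomorphic section $\sigma:S_L\to E$.

Suppose that $M$ is indecomposable and $L(M)\subseteq L$. Then a maximal torus $D$ of $E$ surjects onto $S_L$, so $A_L$ embeds in the character group of $D$. In the weight decomposition of $M$ under $D$ the map $x_a$ has degree $e_a$. By indecomposability all weights lie in one coset of $A_L$. Hence $M$ lifts, and the lift is indecomposable.

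Conversely, let $N$ be indecomposable, let $M=\pr_*N$, and let $\sigma$ be the corresponding section. The centralizer of $\sigma(S_L)$ in $E$ is $\sigma(S_L)\times\Aut(N)$. So $\sigma(S_L)\times Z$ is a maximal torus of $E$. Thus $\Aut(M)$ has rank one and $M$ is indecomposable. Any other section can be conjugated into this torus by an element of $\Aut(M)$, and it then differs from $\sigma$ by a character $S_L\to Z$. This says that any two lifts are translates of each other.

Finally, $s\in\T_\Gamma$ fixes the class of $f_{\beta*}N$ if and only if $f_\beta^*s.N$ is isomorphic to a translate of $N$. Both have dimension $\beta$, so the translation is trivial. The stabilizer of $f_{\beta*}N$ is therefore the preimage under $f_\beta^*$ of the stabilizer of $N$, which gives the last claim.
\end{proof}

\begin{lem}\label{l:lift}
Composition with the maps $f_\beta$ is a bijection from $\bigsqcup_{\beta\in\cB_L}\cS(\Delta_\beta,\beta)$ to the set of those $h:(\Theta,\gamma)\to(\Gamma,\alpha)$ in $\cS(\Gamma,\alpha)$ with $h_*H_1(\Theta)\subseteq L$.
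\end{lem}

\begin{proof}
An immersion of pairs $h$ with $h_*H_1(\Theta)\subseteq L$ has a lift $g$ to $\Gamma^L$, unique up to translation. Exactly one lift satisfies $g_*\gamma\in\cB_L$. It remains to see that $h$ is saturated if and only if $g$ is.

A factorization of $g$ as in the definition gives one of $h$. Conversely, let $h=h'\circ p$ with $p:\Theta\to\Theta'$ surjective and surjective on $H_1$. Then $h'_*H_1(\Theta')=h_*H_1(\Theta)\subseteq L$. So $h'$ has a lift $g'$ with $g=g'\circ p$, and $g'$ has the same image as $g$.
\end{proof}

\begin{thm}\label{t:bij}
The assignment $(f,N)\mapsto f_*N$ is a bijection
\[
\bigsqcup_{f:(\Delta,\beta)\to(\Gamma,\alpha)}\{\text{ungradable indecomposables of }(\Delta,\beta)\}\longrightarrow\{\text{indecomposables of }(\Gamma,\alpha)\}
\]
on isomorphism classes, where $f$ runs through representatives of $\cS(\Gamma,\alpha)$. Moreover $L(f_*N)=f_*H_1(\Delta)$.
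\end{thm}

\begin{proof}
We show by induction that, for each $L$, the immersions with $f_*H_1(\Delta)=L$ give a bijection onto the indecomposables with $L(M)=L$. For $L=H_1(\Gamma)$ this is (S3).

Let $L\neq H_1(\Gamma)$. By Lemma~\ref{l:cover}, the indecomposables with $L(M)=L$ correspond to the choices of $\beta\in\cB_L$ and of an indecomposable $N$ of $(\Delta_\beta,\beta)$ with $f_{\beta*}L(N)=L$. By induction, these $N$ correspond to the choices of $g:(\Theta,\gamma)\to(\Delta_\beta,\beta)$ in $\cS(\Delta_\beta,\beta)$ with $(f_\beta g)_*H_1(\Theta)=L$ and of an ungradable indecomposable of $(\Theta,\gamma)$. Now apply Lemma~\ref{l:lift}.
\end{proof}

Let $u_{\Delta,\beta}(q)$ be the number of isomorphism classes of absolutely indecomposable representations of $(\Delta,\beta)$ over $\F_q$ which are ungradable over $\overline\F_q$. The bijection above commutes with Frobenius. Automorphism groups of representations are connected, so by Lang's theorem the Frobenius-fixed classes are the classes of absolutely indecomposables over $\F_q$. Hence
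\begin{equation}\label{e:sum}
a_{\Gamma,\alpha}(q)=\sum_{\cS(\Gamma,\alpha)}u_{\Delta,\beta}(q).
\end{equation}
One of the terms is $u_{\Gamma,\alpha}$. By induction and Kac's theorem, all $u_{\Delta,\beta}$ are therefore polynomials in $\Z[q]$.

For a linear map $\lambda:H_1(\Gamma)\to V$ let $n_\lambda(q)$ count the absolutely indecomposables $M$ of dimension $\alpha$ with $\lambda(L(M))=V$. By Theorem~\ref{t:bij},
\begin{equation}\label{e:nl}
n_\lambda=\sum_{\substack{f\in\cS(\Gamma,\alpha)\\ \lambda f_*\text{ surjective}}}u_{\Delta,\beta}\ \in\Z[q].
\end{equation}
The next three sections prove the following statement. For $V=0$ it is the positivity theorem of \cite{HLV}.

\begin{thm}\label{t:pos}
If $\dim V=m$, then $n_\lambda\in(q-1)^m\,\N[q]$.
\end{thm}

\section{Construction of the Moduli Spaces}\label{s:mod}

We may assume that $\lambda$ is surjective, since otherwise $n_\lambda=0$. Then $S=S_{\ker\lambda}$ is a torus of dimension $m$, and $n_\lambda$ counts the absolutely indecomposables whose class has finite stabilizer in $S$. Put
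\[
G=(\GL_\alpha/\Gm)\times S,\qquad R=R(\Gamma,\alpha).
\]
Let $\fg$ be the Lie algebra of $G$, let $W$ be its Weyl group and $\nu$ the number of its positive roots. The centre of $G$ acts faithfully on $R$.

As $n_\lambda$ is a polynomial, we are free to work over a finite field $k=\F_q$ of large characteristic. We assume in particular the following.
\begin{itemize}
\item The Lie algebra $\fg$ carries a non-degenerate invariant form $\langle\ ,\ \rangle$, by which we identify it with $\fg^*$. The centralizer $G_t$ of a semisimple $t\in\fg$ is connected.
\item Roots of $G$ and weights of $R$ which are linearly independent over $\Q$ remain so over $k$.
\item The stabilizers of points of $R\oplus R^*$ in $G$, in a Borel subgroup and in a maximal torus are smooth. This is a constructible condition which holds in characteristic zero.
\end{itemize}

For a semisimple $t\in\fg$ let $X_t$ be the space of central elements of $\fg_t$ which annihilate $R^t=\{x\in R\mid tx=0\}$. We call the spaces $X_t$ \emph{flats}. If $t$ lies in the Lie algebra $\ft$ of a maximal torus $T$, then $X_t$ is the common kernel of the roots and the weights of $R$ that vanish at $t$. So the flats in $\ft$ are the intersections of kernels of roots and weights. In particular $0$ is a flat, and so is the stabilizer $\ft_\phi$ of any $\phi\in R\oplus R^*$. For a flat $X$ put $X^\circ=\{t\in X\mid X_t=X\}$. Then $X$ is the disjoint union of the sets $Y^\circ$ for the flats $Y\subseteq X$. Both $G_t$ and $R^t$ depend only on $X_t$.

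An element $\eta\in\fg$ is \emph{generic} if it is regular semisimple and is not orthogonal to any non-zero flat in its centralizer $\ft$. The generic elements form the complement $\ft^{\rm gen}$ of finitely many hyperplanes in $\ft$. We take $q$ so large that $\ft^{\rm gen}$ and $X^\circ$ have $k$-points whenever $T$ and $X$ are defined over $k$.

Let $\mu:R\oplus R^*\to\fg$ be the moment map, $\langle\mu(x,x^*),y\rangle=x^*(yx)$. Let $\eta\in\fg(k)$ be generic with centralizer $T$. For $\phi\in\mu^{-1}(\eta)$ the flat $\ft_\phi$ is orthogonal to $\eta$, hence zero. Thus $T$ acts on $\mu^{-1}(\eta)$ with finite stabilizers, and
\[
\cN_\eta=\mu^{-1}(\eta)/T
\]
is a geometric quotient. An orbit defined over $k$ is a torsor under a torus isogenous to $T$. Therefore $|\cN_\eta(k)|=|\mu^{-1}(\eta)(k)|/|T(k)|$.

Cohomology will mean $\Ql$-cohomology over $\bar k$. We use Deligne's weight estimates \cite{Deligne}. We also use that a geometric quotient with finite stabilizers has the same cohomology as the quotient stack. For quotients of smooth varieties, Poincar\'e duality and Gysin sequences are therefore available. The degeneration in the next proof is modelled on \cite{CBVdB,HLV,DGT}.

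\begin{prop}\label{p:pure}
For generic $\eta$, the group $H^i_c(\cN_\eta)$ is pure of weight $i$.
\end{prop}

\begin{proof}
After enlarging $k$, choose a Borel subgroup $B\supseteq T$ with nilradical $\fn$ and put
\[
Y=\{(\phi,z)\in(R\oplus R^*)\times\A^1\mid\mu(\phi)\in z\eta+\fn\}.
\]
The variety $G\times^BY$ is projective over $(R\oplus R^*)\times\A^1$. Choose a character $\theta$ of $B$ which defines an ample line bundle on $G/B$ and is non-trivial on each of the finitely many non-trivial tori $T_\phi^\circ$. We use the pull-back of this bundle as a linearization.

Every semistable point is stable. Otherwise the Hilbert--Mumford criterion would give a semistable point fixed by a non-trivial torus. Up to conjugacy this point is $[1,(\phi,z)]$ with $T_\phi^\circ\ne1$. Semistability would force $\theta$ to be trivial on $T_\phi^\circ$, contrary to our choice.

Write $G\times^BY^s$ for the stable locus and $\cM$ for its quotient by $G$. The composite of $\mu$ with $\fg\to\fg/\fn$ is the moment map for $B$, so it is smooth wherever the stabilizer in $B$ is finite. Hence $Y^s$ is smooth over $\A^1$. Let $\cM_z$ denote the fibres of $\cM\to\A^1$.

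The variety $\cM$ is projective over the affine quotient of $(R\oplus R^*)\times\A^1$ by $G$. The action $(\phi,z)\mapsto(s\phi,s^2z)$ of $\Gm$ contracts this affine quotient to a point. By the contraction principle \cite{Sp84} and proper base change, both $\cM$ and $\cM_0$ have the cohomology of the projective fibre over that point. So $H^i(\cM)$ and $H^i(\cM_0)$ have weights at most $i$. By smoothness they are pure of weight $i$. The Gysin sequence
\[
H^i(\cM)\to H^i(\cM\setminus\cM_0)\to H^{i-1}(\cM_0)(-1)
\]
shows that the middle term has weights in $\{i,i+1\}$. Rescaling $R^*$ and $\A^1$ gives $\cM\setminus\cM_0\cong\cM_1\times\Gm$, so the middle term is $H^i(\cM_1)\oplus H^{i-1}(\cM_1)(-1)$. Using this in degrees $i$ and $i+1$, we see that the weights of $H^i(\cM_1)$ lie in $\{i,i+1\}\cap\{i-1,i\}$.

It remains to identify $\cM_1$. As $\eta$ is regular, $\eta+\fn\cong B/T$. The fibre of $G\times^BY$ over $1$ is therefore $G\times^T\mu^{-1}(\eta)$. This is a closed subvariety with finite stabilizers, so none of its points has a limit under a non-trivial one-parameter subgroup. All its points are thus stable, and $\cM_1\cong\cN_\eta$. Poincar\'e duality finishes the proof.
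\end{proof}

\section{Counting Points}\label{s:count}

By induction on the dimension of flats, there is a unique function $\varphi$ on the semisimple elements of $\fg(k)$ which is constant on each $X^\circ(k)$ and satisfies
\begin{equation}\label{e:sel}
\sum_{t\in X(k)}\varphi(t)=\begin{cases}1&X=0,\\0&X\ne0\end{cases}
\end{equation}
for all flats $X$ defined over $k$. By uniqueness it is $G(k)$-invariant. We write $y_s$ for the semisimple part of $y\in\fg$.

\begin{lem}\label{l:sel}
We have $\displaystyle\sum_{y\in\fg(k)}|R^y(k)|\,\varphi(y_s)=\frac{|G(k)|\,n_\lambda(q)}{(q-1)^m}$.
\end{lem}

\begin{proof}
We first recall two counts. Let $K$ be a connected linear algebraic group over $k$ of rank $l$, with Cartan subgroups of dimension $l'$. Then its Lie algebra has $q^{\dim K-l}$ nilpotent $k$-points, and $K$ has $q^{\dim K-l'}$ maximal tori defined over $k$. For reductive $K$ these are theorems of Springer \cite{Sp80} and Steinberg \cite{St}. The general case follows by dividing out the unipotent radical $U$. The nilpotent elements are the preimages of the nilpotent elements, and the maximal tori over a given one form a homogeneous space under $U$ with connected stabilizers of dimension $l'-l$.

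Now let $x\in R(k)$ and $K=G_x^\circ$. For a semisimple $t\in\fg_x(k)$ let $K_t$ be its connected centralizer in $K$. The maximal tori of $K_t$ are the maximal tori $D$ of $K$ whose Lie algebra $\fd$ contains $t$, and $K_t$ has the same invariants $l,l'$ as $K$. Applying both counts to $K_t$ we get
\[
\sum_{y\in\fg_x(k)}\varphi(y_s)=\sum_t\varphi(t)\,q^{\dim K_t-l}=q^{l'-l}\sum_{D}\sum_{t\in\fd(k)}\varphi(t),
\]
where $D$ runs through the maximal $k$-tori of $K$. If $T$ is a maximal torus of $G$ containing $D$, then $\fd=\ft_x$, so $\fd$ is a flat. By \eqref{e:sel} the sum is $q^{\dim K}$ if $K$ is unipotent, and zero otherwise.

The group $G_x$ is an extension of the stabilizer in $S$ of the class of $x$ by $\Aut(x)/\Gm$. So $K$ is unipotent exactly if $x$ is counted by $n_\lambda$. In that case the isomorphism class of $x$ has
\[
\frac{|\GL_\alpha(k)|}{(q-1)\,q^{\dim K}}=\frac{|G(k)|}{(q-1)^m\,q^{\dim K}}
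\]
elements. Summing over $x$ proves the lemma.
\end{proof}

For a maximal $k$-torus $T$ and a function $\vartheta$ on $\ft(k)$, Deligne--Lusztig induction is given on a Jordan decomposition $t+n$ by
\[
\cR_T(\vartheta)(t+n)=\frac1{|G_t(k)|}\sum_{\substack{g\in G(k)\\ g^{-1}t\in\ft}}\vartheta(g^{-1}t)\,Q^{G_t}_{gTg^{-1}}(n),
\]
where $Q$ denotes the Green functions. Let $T_w$ be a torus of type $w\in W$, and let $\psi$ be a non-trivial additive character of $k$. We need two known facts. The first is that, in large characteristic, for a regular $\eta\in\ft_w(k)$ with $G(k)$-orbit $\mathcal O$,
\begin{equation}\label{e:KS}
\sum_{\eta'\in\mathcal O}\psi(\langle\eta',y\rangle)=\sgn(w)\,q^\nu\,\cR_{T_w}\big(\psi(\langle\eta,\cdot\rangle)\big)(y).
\end{equation}
This is the formula of Springer and Kazhdan \cite{Sp76,Kazhdan}, see also \cite{Let}. The second is $|W|^{-1}\sum_w\cR_{T_w}(1)=1$. It is the decomposition of the trivial character in \cite{DL}, applied to the groups $G_t$. As $\varphi$ is invariant, it gives
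\begin{equation}\label{e:DL}
\frac1{|W|}\sum_{w\in W}\cR_{T_w}(\varphi)(y)=\varphi(y_s).
\end{equation}

\begin{prop}\label{p:count}
For generic $\eta\in\ft_w(k)$ the number $P_w(q)=|\cN_\eta(k)|$ is independent of $\eta$. With $e=\dim R-\dim G+\nu$ we have
\[
\frac1{|W|}\sum_{w\in W}\sgn(w)\,P_w(q)=q^e\,\frac{n_\lambda(q)}{(q-1)^m}.
\]
\end{prop}

\begin{proof}
Orthogonality of characters gives
\[
|\mu^{-1}(\eta)(k)|=q^{\dim R-\dim G}\sum_{y\in\fg(k)}|R^y(k)|\,\psi(\langle\eta,y\rangle).
\]
Sum this over $\mathcal O$, which has $|G(k)|/|T_w(k)|$ elements, and use \eqref{e:KS}. With $\vartheta=\psi(\langle\eta,\cdot\rangle)$ we obtain
\begin{equation}\label{e:Pw}
|\cN_\eta(k)|=\frac{\sgn(w)\,q^e}{|G(k)|}\sum_y|R^y(k)|\,\cR_{T_w}(\vartheta)(y).
\end{equation}
For an arbitrary function $\vartheta$, the definition of $\cR_{T_w}$ yields
\[
\frac1{|G(k)|}\sum_y|R^y(k)|\,\cR_{T_w}(\vartheta)(y)=\sum_{t\in\ft_w(k)}\frac{\vartheta(t)}{|G_t(k)|}\sum_{n}Q^{G_t}_{T_w}(n)\,|(R^t)^n(k)|,
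\]
where $n$ runs through the nilpotent elements of $\fg_t(k)$. The coefficient of $\vartheta(t)$ depends only on $X_t$. So the expression depends only on the sums of $\vartheta$ over the sets $X^\circ(k)$, or equivalently over the sets $X(k)$, for the flats $X\subseteq\ft_w$ defined over $k$.

Since $\eta$ is generic, $\psi(\langle\eta,\cdot\rangle)$ satisfies \eqref{e:sel} for these flats. We may therefore replace $\vartheta$ by $\varphi$ in \eqref{e:Pw}. This proves the independence of $\eta$. The formula follows from \eqref{e:DL} and Lemma~\ref{l:sel}.
\end{proof}

\section{Finishing the Proof of the Main Result}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:pos}]
Let $T$ be a split maximal torus and let $\fg^{\rm gen}$ be the set of generic elements. Consider the morphism
\[
\mu^{-1}(\fg^{\rm gen})/G\longrightarrow\ft^{\rm gen}/W.
\]
Up to universal homeomorphism, its fibre over a rational point with Frobenius class $w$ is $\cN_\eta$ for a generic $\eta$ of type $w$. Let $\mathcal Z\subseteq\ft^{\rm gen}/W$ be a dense open subset on which all higher direct images with compact support $\mathcal F^i$ of $\Ql$ are lisse. Its preimage $\tilde{\mathcal Z}\subseteq\ft^{\rm gen}$ is a geometrically connected Galois covering with group $W$. Enlarging $k$, we fix a point $z_0\in\tilde{\mathcal Z}(k)$.

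Let $z\in\tilde{\mathcal Z}(\F_{q^j})$. By Proposition~\ref{p:count}, the fibres over $z$ and $z_0$ have the same number of points over every finite extension of $\F_{q^j}$. By Proposition~\ref{p:pure}, no Frobenius eigenvalues cancel between different degrees. So the Frobenius of $\F_{q^j}$ has the same characteristic polynomial on $\mathcal F^i_z$ and on $\mathcal F^i_{z_0}$. By Chebotarev's theorem, the geometric fundamental group of $\tilde{\mathcal Z}$ acts unipotently on $\mathcal F^i$. It is a normal subgroup of $\pi_1(\mathcal Z)$, so it acts trivially on the semisimplification $E^i$ of $\mathcal F^i$. Thus $E^i$ is a representation of the quotient $W\times\operatorname{Gal}(\bar k/k)$, and the Frobenius $F$ acts on it with weight $i$.

For large $j$, every class of $W$ is the Frobenius class of a point of $\mathcal Z(\F_{q^j})$. The trace formula then gives $P_w(q^j)=\sum_i(-1)^i\tr(wF^j\mid E^i)$. Let $E^i_{\sgn}$ be the sign-isotypical component. By Proposition~\ref{p:count},
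\[
q^{je}\,n_\lambda(q^j)=(q^j-1)^m\sum_i(-1)^i\tr(F^j\mid E^i_{\sgn})\qquad(j\gg0).
\]
The functions $j\mapsto\xi^j$ for $\xi\in\Ql^\times$ are linearly independent. Hence in the group ring $\Z[\Ql^\times]$ we have
\[
[q]^e\,n_\lambda([q])=([q]-1)^m\,\varepsilon,
\]
where $\varepsilon$ is the sum of the eigenvalues of $F$ on the $E^i_{\sgn}$, taken with the signs $(-1)^i$. The group ring is free over $\Z[[q]^{\pm1}]$ with a basis containing $1$, so $\varepsilon\in\Z[[q]^{\pm1}]$. By purity, the eigenvalue $q^i$ occurs only in $E^{2i}$. Thus $\varepsilon$ has non-negative coefficients. It follows that $n_\lambda/(q-1)^m$ is a Laurent polynomial with non-negative coefficients. It has no pole at zero, because $n_\lambda\in\Z[q]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Theorem~\ref{t:pos}, applied to the identity of $H_1(\Delta)$, shows that
\[
c_{\Delta,\beta}:=u_{\Delta,\beta}/(q-1)^{b(\Delta)}\in\N[q].
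\]
Every indecomposable of a tree is ungradable, so $c_{\Delta,\beta}=a_{\Delta,\beta}$ for trees. Part (1) is now \eqref{e:sum}.

For part (2) we prove the following stronger claim by induction on $(\Gamma,\alpha)$; part (2) is the case $V=0$. \emph{Let $\lambda:H_1(\Gamma)\to V$ be linear and let $r\ge\dim V$. Let $\Sigma(\Gamma,\alpha,\lambda)$ be the sum of the $u_{\Theta,\gamma}$ over those $h:(\Theta,\gamma)\to(\Gamma,\alpha)$ in $\cS(\Gamma,\alpha)$ for which $\lambda h_*$ is surjective and $b(\Theta)\ge r$. Then $\Sigma(\Gamma,\alpha,\lambda)\in(q-1)^r\N[q]$.}

We group the terms by $L=h_*H_1(\Theta)$. Only finitely many $L$ occur, and each satisfies $\lambda(L)=V$. Choose a linear map $\lambda':H_1(\Gamma)\to\Q^{r-\dim V}$ such that $(\lambda,\lambda')$ is surjective on each of these $L$ with $\dim L\ge r$. A general $\lambda'$ will do. If $\dim L\ge r$, the condition $b(\Theta)\ge r$ is automatic. So by \eqref{e:nl} the terms with $\dim L\ge r$ add up to $n_{(\lambda,\lambda')}$, which lies in $(q-1)^r\N[q]$ by Theorem~\ref{t:pos}.

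Now fix $L$ with $\dim L<r$ and $\lambda(L)=V$. If $L=H_1(\Gamma)$, there are no terms, by (S3). Otherwise Lemma~\ref{l:lift} shows that the terms belonging to $L$ add up to
\[
\sum_{\beta\in\cB_L}\Sigma\big(\Delta_\beta,\ \beta,\ f_{\beta*}:H_1(\Delta_\beta)\to L\big).
\]
This lies in $(q-1)^r\N[q]$ by induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
The statement for $\tilde\Gamma$ follows from (S1) and the case $r=1$ of Theorem~\ref{t:main}. By Lemma~\ref{l:cover}, the sum $\sum_\beta a_{\hat\Gamma,\beta}$ counts the $M$ with $L(M)=0$. The remaining ones are counted by $n_\lambda$, where $\lambda:H_1(\Gamma)\to\Q$ vanishes on none of the finitely many non-zero spaces $L(M)$. Apply Theorem~\ref{t:pos}.
\end{proof}

\section{Consequences of the Main Theorem}

The first consequence is an analogue of \eqref{e:FW} for every order of the Taylor expansion at one. It involves only Kac polynomials.

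\begin{cor}\label{c:taylor}
For every $r\ge0$ we have
\[
a_{\Gamma,\alpha}(q)\equiv\sum_{j\ge0}(-1)^j\sum a_{\Delta^j,\beta^j}(q)\pmod{(q-1)^{r+1}}.
\]
The inner sum runs over the isomorphism classes of chains
\[
(\Delta^j,\beta^j)\to\dots\to(\Delta^0,\beta^0)\to(\Gamma,\alpha)
\]
of saturated immersions with $b(\Delta^i)\le r$ for all $i$, in which no map $\Delta^i\to\Delta^{i-1}$ is an isomorphism.
\end{cor}

\begin{proof}
Modulo $(q-1)^{r+1}$, the terms with $b>r$ in \eqref{e:sum} vanish. Hence $a_{\Gamma,\alpha}$ is congruent to the sum of the $u_{\Delta,\beta}$ with $b(\Delta)\le r$. For the same reason, each of these $u_{\Delta,\beta}$ is congruent to $a_{\Delta,\beta}$ minus the sum of the $u_{\Theta,\gamma}$ over the non-identity elements of $\cS(\Delta,\beta)$ with $b(\Theta)\le r$. Repeated substitution terminates, by Section~\ref{s:term}, and gives the formula.
\end{proof}

If $b(\Delta)=1$, then by (S3) the set $\cS(\Delta,\beta)$ consists of trees and the identity. For $r=1$ we thus obtain
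\[
a'_{\Gamma,\alpha}(1)=\sum_\beta a'_{\tilde\Gamma,\beta}(1)+\sum_{(\Delta,\beta)}\Big(a'_{\Delta,\beta}(1)-\sum_\gamma a'_{\tilde\Delta,\gamma}(1)\Big).
\]
By (S2), the second sum runs over the immersed pairs with exactly one cycle for which that cycle is not a proper power in $\pi_1(\Gamma)$.

The positivity of the remainders shows that the expansion has no gaps, and it decides when \eqref{e:FW} holds to higher order.

\begin{cor}
If all terms with $b(\Delta)=r$ in Theorem~\ref{t:main} vanish, then so do all terms with $b(\Delta)>r$. In particular, the following are equivalent:
\begin{enumerate}
\item[(a)] $a'_{\Gamma,\alpha}(1)=\sum_\beta a'_{\tilde\Gamma,\beta}(1)$;
\item[(b)] $a_{\Gamma,\alpha}=\sum_\beta a_{\tilde\Gamma,\beta}$;
\item[(c)] over every $\overline\F_q$, each indecomposable of dimension $\alpha$ lifts to $\tilde\Gamma$.
\end{enumerate}
\end{cor}

\begin{proof}
The polynomial $\sum_{b(\Delta)\ge r}(q-1)^{b(\Delta)-r}c_{\Delta,\beta}$ lies in $\N[q]$. If it vanishes at one, it is zero. Evaluating at $q=2$ then shows that each $c_{\Delta,\beta}$ in it is zero. For $r=1$ its value at one is the difference of the two sides of (a). This gives the equivalence of (a) and (b).

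By Theorem~\ref{t:bij}, (b) says that every indecomposable is pushed forward from a saturated tree. Conversely, the push-forward from a tree $\Delta$ is indecomposable only if the representation of $\Delta$ is, and that representation is ungradable. So (b) is equivalent to (c).
\end{proof}

\section{Concrete Examples}

Let $\alpha=(1,\dots,1)$. The immersions of pairs are the inclusions of connected spanning subquivers $\Delta$. They are all saturated and have $c_{\Delta,\beta}=1$. We recover $a_{\Gamma,\alpha}=\sum_\Delta(q-1)^{b(\Delta)}$.

Let $\Gamma$ have one vertex and two loops, and let $\alpha=2$, so that $a_{\Gamma,\alpha}=q^5+q^3$. The saturated immersions with two vertices all have $c=1$. They are two trees, six quivers with $b=1$, and two quivers with $b=2$. In the last two, one loop of $\Gamma$ lifts to a loop at both vertices and the other lifts to an arrow joining them. The two subquivers with a single loop also have $c=1$. Hence
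\[
q^5+q^3=2+8(q-1)+(q-1)^2\,(2+c_{\Gamma,\alpha}),\qquad c_{\Gamma,\alpha}=q^3+2q^2+4q+4.
\]

Finally, let $\Gamma$ be the Kronecker quiver with three arrows and let $\alpha=(2,3)$. By \cite{FW},
\[
a_{\Gamma,\alpha}=q^6+q^5+3q^4+4q^3+5q^2+3q+2,
\]
and the trees contribute $19$. We write dimension vectors as (sources; sinks). The non-zero terms with $b=1$ are the following.
\begin{itemize}
\item There are $27$ immersions of dimension $(1,1;1,1,1)$, each with $c=1$. Six of them have a cycle of length four, and $21$ have a double arrow.
\item There are $9$ immersions of dimension $(1,1;2,1)$ in which three arrows end at the two-dimensional sink. Each has Kac polynomial $q+1$ and $c=1$.
\item There are $3$ immersions of dimension $(2;2,1)$ with a double arrow between the two-dimensional vertices. Each has Kac polynomial $q^2+2q+2$ and $c=q+3$.
\end{itemize}
They add up to $3q+45$, in agreement with $a'_{\Gamma,\alpha}(1)=48$. The remainder is positive, as predicted:
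\[
a_{\Gamma,\alpha}=19+(q-1)(3q+45)+(q-1)^2(q^4+3q^3+8q^2+17q+28).
\]

\section{A Question on Shifts}

Corollary~\ref{c:main} implies that $a_{\Gamma,\alpha}$ arises from $\sum_\beta a_{\tilde\Gamma,\beta}$ by raising the exponents of individual monomials. It does not say that the monomials coming from one $\beta$ can be raised by the same amount, and we have not been able to decide this.

\begin{que}
Are there always integers $d_\beta\ge0$ with $a_{\Gamma,\alpha}=\sum_\beta q^{d_\beta}a_{\tilde\Gamma,\beta}$?
\end{que}

For $\alpha=(1,\dots,1)$ one can take the external activities of the spanning trees. We also note that Theorem~\ref{t:main}, like \eqref{e:FW}, takes the Kac polynomials of trees as its input. In particular it leaves open the question, recalled in \cite{FW}, whether $a_{\Gamma,\alpha}(1)$ is at most the number of indecomposable tree modules.

\end{document}
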